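\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{hypothesis}[theorem]{\sc Hypothesis}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\pr}{\mathrm{Pr}}

\begin{document}

\title[Commuting probability]{Commuting probability and coprime automorphisms without the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a group of coprime automorphisms of a finite group $G$. Suppose that for every two distinct primes $p,q$ some $A$-invariant Sylow subgroups $P,Q$ for these primes satisfy $\pr([P,A],[Q,A])\ge\ep$, where $\pr$ denotes the commuting probability. Detomi, Guralnick, Morigi and Shumyatsky proved that the index of $F_2([G,A])$ in $[G,A]$ is then bounded in terms of $\ep$. Their proof uses the classification of finite simple groups. We give a short proof that does not (Theorem \ref{main}). It rests on two facts. Subgroups of coprime orders that commute with probability at least $\ep$ contain commuting subgroups of bounded index (Theorem \ref{commute}). If $N$ is an $A$-invariant nilpotent subgroup and $C_G(A)N$ covers a fixed proportion of $G$, then $F([G,A])$ has bounded index in $[G,A]$ (Theorem \ref{nilp}).
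\end{abstract}
\maketitle

\section{Introduction}

For subgroups $H$ and $K$ of a finite group $G$, let $\pr(H,K)$ be the proportion of pairs in $H\times K$ whose entries commute. A lower bound for this proportion restricts the structure of the group. The model result is due to P. M. Neumann \cite{neumann}: if $\pr(G,G)\ge\ep>0$, then $G$ has a normal subgroup of $\ep$-bounded index whose derived subgroup has $\ep$-bounded order. Here a quantity is called $(a,b,\dots)$-bounded if it has an upper bound that is a function of $a,b,\dots$ alone. See \cite{eberhard,DS} for later developments.

Let $F(G)$ be the Fitting subgroup of $G$, and define $F_2(G)$ by $F_2(G)/F(G)=F(G/F(G))$. Detomi, Lucchini, Morigi and Shumyatsky \cite{dlms} showed that $|G:F_2(G)|$ is $\ep$-bounded if for every two distinct primes there are corresponding Sylow subgroups $P,Q$ with $\pr(P,Q)\ge\ep$. Detomi, Guralnick, Morigi and Shumyatsky then obtained the following analogue for groups with automorphisms \cite[Theorem 1.2]{dgms}. As usual, $[G,A]$ is generated by the elements $g^{-1}g^\alpha$ with $g\in G$ and $\alpha\in A$.

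\begin{theorem}\label{main}
Let $A$ be a group of automorphisms of a finite group $G$ with $(|A|,|G|)=1$, and let $\ep>0$. Suppose that, whenever $p$ and $q$ are distinct prime divisors of $|G|$, one can choose an $A$-invariant Sylow $p$-subgroup $P$ and an $A$-invariant Sylow $q$-subgroup $Q$ so that $\pr([P,A],[Q,A])\ge\ep$. Then the index $|[G,A]:F_2([G,A])|$ is $\ep$-bounded.
\end{theorem}

An example in \cite[Section 4]{dgms} shows that $F_2$ cannot be replaced by $F$. The proof in \cite{dgms} reduces to cyclic $A$ and then treats soluble, simple and semisimple groups in turn. The soluble case uses theorems of Hartley--Isaacs \cite{HI} and Hall--Higman \cite{hh}. The simple case uses the classification of finite simple groups, regular unipotent elements and Zsigmondy primes. The semisimple case uses the theorem of \cite{dlms}. The related results on profinite groups in \cite{dgms2} also depend on the classification.

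Our purpose is to prove Theorem \ref{main} by a single argument that needs none of these tools. We use the standard facts on coprime action, Schur's theorem on the derived subgroup, the orthogonality relations, and Jordan's theorem on finite linear groups. The odd order theorem enters only through the facts on coprime action. The other results of \cite{dgms}, which concern $\pr([P,A],[P,A]^x)$, are not considered here.

The first step removes probability from the hypothesis.

\begin{theorem}\label{commute}
For every $\ep>0$ there is an integer $m$ with the following property. If $H$ and $K$ are subgroups of coprime orders in a finite group $G$ and $\pr(H,K)\ge\ep$, then there are subgroups $H_0\le H$ and $K_0\le K$, each of index at most $m$, such that $[H_0,K_0]=1$. They can be chosen invariant under all automorphisms of $G$ that stabilize both $H$ and $K$.
\end{theorem}

From these commuting subgroups we build a large nilpotent subgroup of $G/F(G)$, and the next result finishes the proof.

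\begin{theorem}\label{nilp}
Let a finite group $A$ act on a finite group $G$ with $(|A|,|G|)=1$. If $G$ has an $A$-invariant nilpotent subgroup $N$ such that $|C_G(A)N|\ge|G|/k$, then $F([G,A])$ has $k$-bounded index in $[G,A]$.
\end{theorem}

Several ideas come from earlier work. The plan of first moving the large primes into $F(G)$ is that of the soluble case in \cite{dgms}. The first paragraph of the proof of Theorem \ref{commute} reproduces \cite[Lemma 2.8]{dlms}, which builds on \cite[Lemma 2.1]{eberhard}. The case of Theorem \ref{commute} where $H$ is a $p$-group for a large prime $p$ and $K$ is a $q$-group is also in \cite[Section 2]{dlms}. The mixing estimate in Lemma \ref{mixing} is the standard one from Gowers' theory of quasirandom groups \cite{gowers}, and its use alongside Jordan's theorem is familiar from \cite{gowers,NP}. What we add is arithmetic: coprimality confines the relevant probabilities to discrete sets, so that approximate equalities become exact.

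\section{Coprime action}

All groups are finite. From now on $A$ acts on $G$, not necessarily faithfully, and $(|A|,|G|)=1$. We say ``invariant'' for ``$A$-invariant'' and put $C=C_G(A)$. The $p$-part and the $p'$-part of a positive integer $n$ are written $n_p$ and $n_{p'}$, and $O_p(G)$ is the largest normal $p$-subgroup of $G$.

The following facts can be found in \cite[Sections 18 and 24]{asch}. They require one of $A$ and $G$ to be soluble, which holds by the odd order theorem \cite{FT}.

\begin{lemma}\label{coprime}
Let $H$ be an invariant subgroup of $G$.
\begin{itemize}
\item[(i)] We have $H=C_H(A)[H,A]$ and $[H,A,A]=[H,A]$. The first product is direct if $H$ is abelian.
\item[(ii)] If $D\trianglelefteq H$ is invariant, then $C_{H/D}(A)=C_H(A)D/D$.
\item[(iii)] Every invariant $p$-subgroup of $H$ lies in an invariant Sylow $p$-subgroup of $H$, and these Sylow subgroups are conjugate under $C_H(A)$.
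\item[(iv)] All complements to $H$ in $HA$ are conjugate under $H$.
\end{itemize}
\end{lemma}

For an invariant section $H$ of $G$ and an invariant subgroup $K\le H$, set
\[ i(H)=|H:C_H(A)|,\qquad i(H:K)=\frac{i(H)}{i(K)}=\frac{|H|}{|C_H(A)K|}. \]
We call $i(H:K)$ the \emph{$A$-index} of $K$ in $H$. It is multiplicative along chains of subgroups and is preserved under conjugation by $C$. The next lemma will often be used without reference. Versions of part (5) appear in \cite{AGS}.

\begin{lemma}\label{index}
Let $K\le H$ be invariant subgroups of $G$.
\begin{enumerate}
\item If $P$ is an invariant Sylow $p$-subgroup of $H$, then $i(P)=i(H)_p$.
\item The number $i(H:K)$ is an integer, and $i(H:K)\le|H:K|$.
\item We have $i(H:K)=1$ if and only if $[H,A]\le K$. In particular, $i([H,A])=i(H)$.
\item If $D\trianglelefteq H$ is invariant, then $i(H:D)=i(H/D)$ and $i(DK:K)=i(D:D\cap K)$. In particular, $i(D:D\cap K)$ divides $i(H:K)$.
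\item The order of $[H,A]$ is $i(H)$-bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{coprime}(iii), $C_P(A)$ is a Sylow $p$-subgroup of $C_H(A)$.

(2) The definition gives $1\le i(H:K)\le|H:K|$. Apply the first inequality to an invariant Sylow $p$-subgroup of $K$ and an invariant Sylow $p$-subgroup of $H$ containing it. By (1), $i(K)_p\le i(H)_p$ for every $p$.

(3) If $H=C_H(A)K$, then $[H,A]=[K,A]\le K$. The converse follows from Lemma \ref{coprime}(i).

(4) The first equality follows from Lemma \ref{coprime}(ii). Applying it to both sides of $DK/D\cong K/(D\cap K)$ gives the second.

(5) Put $L=[H,A]$, so that $L=[L,A]$ and $i(L)=i(H)$. The core $Z$ of $C_L(A)$ in $L$ has index at most $i(H)!$. Its centralizer in $LA$ is a normal subgroup containing $A$, so it contains $[L,A]=L$. Thus $Z\le Z(L)$. By Schur's theorem \cite[Theorem 4.12]{robinson}, $|L'|$ is bounded in terms of $|L:Z(L)|$. Finally, $A$ has no nontrivial fixed points on $L/L'$ by Lemma \ref{coprime}(i), so $|L/L'|=i(L/L')\le i(H)$.
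\end{proof}

The $A$-index can be read as a density. Let $X$ be the set of conjugates of $A$ in the semidirect product $GA$, and let $\mu$ be the uniform probability measure on $X$. The group $G$ acts transitively on $X$, and the stabilizer of the point $A$ is $C$. For an invariant subgroup $H$ put
\[ X_H=\{B\in X\mid B\le HA\}. \]
This set is stable under $HA$. By Lemma \ref{coprime}(iv) it is the $H$-orbit of the point $A$, so
\[ \mu(X_H)=1/i(G:H). \]
Also $X_H\cap X_K=X_{H\cap K}$, and $X_H^c=X_{H^c}$ for $c\in C$.

\begin{lemma}\label{meet}
Let $K$ and $N$ be invariant subgroups, and let $g\in G$ be such that $X_K\cap X_N^g\ne\emptyset$. Then there is $c\in C$ such that $g\in NcK$ and
\[ \mu(X_J\cap X_N^g)=1/i(G:J\cap N^c) \]
for every invariant subgroup $J$ containing $K$.
\end{lemma}

\begin{proof}
We have $A^x=A^{ng}$ for some $x\in K$ and $n\in N$. Then $c=ngx^{-1}$ lies in $C$, and $X_J\cap X_N^g=(X_J\cap X_N^c)^x=(X_{J\cap N^c})^x$.
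\end{proof}

By transitivity, any subsets $U,V$ of $X$ satisfy
\begin{equation}\label{average}
\frac1{|G|}\sum_{g\in G}\mu(U\cap V^g)=\mu(U)\mu(V).
\end{equation}
Take $U=X_K$ and $V=X_N$, and choose a term that is at least the average. Lemma \ref{meet} then shows that for any invariant subgroups $K$ and $N$,
\begin{equation}\label{intersect}
i(G:K\cap N^c)\le i(G:K)\,i(G:N)\quad\text{for some }c\in C.
\end{equation}

The same averaging disposes of large primes.

\begin{lemma}\label{large}
Let $P$ be an invariant Sylow $p$-subgroup of $G$, and put $D=[P,A]$, $H=N_G(D)$ and $k=i(G:H)$. If $p>2k$, then $D\le O_p(G)$, and so $p$ does not divide $i(G:F(G))$.
\end{lemma}

\begin{proof}
Note that $D=[D,A]$ and $i(D)=i(G)_p$. Suppose that $g\in G$ satisfies $\mu(X_H\cap X_H^g)>1/(kp)$. By Lemma \ref{meet}, $g\in HcH$ for some $c\in C$ with $i(H:H\cap H^c)<p$. The $p$-power $i(D:D\cap H^c)$ divides this number, so it equals $1$. Hence $D\le H^c$, and $DD^c$ is an invariant $p$-subgroup. Since $i(D^c)=i(G)_p$, we have $i(DD^c:D^c)=1$, whence $D\le[DD^c,A]\le D^c$. Therefore $c\in H$ and $g\in H$.

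Now \eqref{average}, with $U=V=X_H$, gives
\[ \frac1{k^2}\le\frac1{k\,|G:H|}+\frac1{kp}. \]
Thus $|G:H|<2k<p$, and the $p$-group $D$ acts trivially on the cosets of $H$. So $D$ is a normal $p$-subgroup of the core of $H$ in $G$, and it lies in $O_p(G)$.
\end{proof}

\section{Commuting probability}

In this section we prove Theorem \ref{commute}. The point is that, after passing to subgroups of bounded index, the commuting probability has bounded denominator.

\begin{proof}[Proof of Theorem \ref{commute}]
We may assume that $\ep\le1$. Let
\[ S=\{x\in H\mid |K:C_K(x)|\le2/\ep\},\qquad H_1=\langle S\rangle. \]
The set $S$ is symmetric and contains $1$. Since $\ep\le\pr(H,K)\le|S|/|H|+\ep/2$, we have $|S|\ge\ep|H|/2$, and so $|H:H_1|\le2/\ep$. Write $x\in H_1$ as a shortest product $s_1\cdots s_\ell$ of elements of $S$. The sets $s_1\cdots s_{3j}S$ with $0\le3j\le\ell$ are pairwise disjoint, so $\ell<6/\ep$. Hence $|K:C_K(x)|\le n$ for all $x\in H_1$, where $n=\lceil(2/\ep)^{6/\ep}\rceil$. Define $K_1\le K$ in the same way, with the roles of $H$ and $K$ exchanged.

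For any subgroup $U\le H_1$ we have
\[ \pr(U,K_1)=\frac1{|U|}\sum_{x\in U}\frac1{|K_1:C_{K_1}(x)|}=\frac1{|K_1|}\sum_{y\in K_1}\frac1{|U:C_U(y)|}, \]
and all the indices here are at most $n$. So $n!\,\pr(U,K_1)$ becomes an integer when multiplied by either $|U|$ or $|K_1|$. These two numbers are coprime, and therefore $n!\,\pr(U,K_1)$ is itself an integer.

Suppose that $U$ does not centralize some $y\in K_1$, and replace $U$ by $C_U(y)$, which has index at most $n$ in $U$. No term of the second sum decreases, and the term for $y$ increases. Thus $\pr(U,K_1)$ increases by at least $1/n!$. Starting from $U=H_1$, we reach a subgroup centralizing $K_1$ in at most $n!$ steps. Hence $H_0=C_{H_1}(K_1)$ has index at most $n^{n!}$ in $H_1$. Put $K_0=K_1$. Both $H_0$ and $K_0$ are determined by $H$, $K$ and $\ep$, which gives the required invariance.
\end{proof}

\section{The case of a large nilpotent subgroup}

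This section contains the proof of Theorem \ref{nilp}. We use Jordan's theorem \cite[Theorem 14.12]{isaacs}: there is a function $f$ such that every finite complex linear group of degree at most $d$ has an abelian normal subgroup of index at most $f(d)$.

\begin{lemma}\label{mixing}
Let $N$ be an invariant subgroup with $i(G:N)=k$, and let $d$ be a positive integer. Then at least one of the following holds.
\begin{itemize}
\item[(a)] There is an invariant subnormal subgroup $S$ of $G$ such that $i(G:S)\le kf(d)$ and $i(S:S\cap N)$ is a proper divisor of $k$.
\item[(b)] For every subset $U$ of $X$,
\[ \frac1{|G|}\sum_{g\in G}\Bigl(\mu(U\cap X_N^g)-\frac{\mu(U)}k\Bigr)^2\le\frac1d. \]
\end{itemize}
\end{lemma}

\begin{proof}
Write $L^2(X,\mu)$ as an orthogonal sum of the constants and irreducible $GA$-modules $W_1,\dots,W_t$. Let $v_j\in W_j$ be the components of the characteristic function of $X_N$. Each $v_j$ is fixed by $NA$.

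Suppose first that $\dim W_j\ge d$ whenever $v_j\ne0$. If $u_j\in W_j$ are the components of the characteristic function of $U$, then
\[ \mu(U\cap X_N^g)-\frac{\mu(U)}k=\sum_j\langle u_j,v_j^g\rangle. \]
By the Schur orthogonality relations, the root mean square of the $j$th summand over $g\in GA$ is $\|u_j\|\,\|v_j\|/\sqrt{\dim W_j}$. By the triangle and Cauchy--Schwarz inequalities, the root mean square of the sum is at most $1/\sqrt d$. As $X_N$ is stable under $A$, the mean over $GA$ equals the mean over $G$. This gives (b).

Suppose now that $v_j\ne0$ and $\dim W_j<d$ for some $j$. Let $L$ be the kernel of $G$ on $W_j$. The function $v_j$ is nonconstant and is fixed by $LN$, so $LN$ is not transitive on $X$. In other words, $i(G:LN)>1$. Jordan's theorem, applied to the image of $GA$ in $\mathrm{GL}(W_j)$, gives an invariant normal subgroup $M$ of $G$ such that $L\le M$, the quotient $M/L$ is abelian, and $|G:M|\le f(d)$. Put $S=L(M\cap N)$. Then $S\trianglelefteq M\trianglelefteq G$ and $S\cap N=M\cap N$. By Lemma \ref{index}(4),
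\[ i(S:S\cap N)=i(L:L\cap N)=i(LN:N)=k/i(G:LN), \]
which is a proper divisor of $k$. Also $i(G:S)\le i(G:M)\,i(M:M\cap N)\le f(d)k$. This gives (a).
\end{proof}

In case (b) we shall see that a random conjugate of $X_N$ is exactly independent of any given set $X_J$ of large measure. This either produces a normal $p$-subgroup or allows us to enlarge the Sylow $p$-subgroup of $N$.

\begin{proposition}\label{key}
Let $N$ be an invariant nilpotent subgroup with $i(G:N)=k$, and let $p$ be a prime. Then $i(G:O_p(G))_p$ is $k$-bounded.
\end{proposition}

\begin{proof}
Put $a=k_p$ and $b=k_{p'}$. We obtain a bound in terms of $(a,b)$ by induction on this pair in the lexicographic order. Each step appeals only to earlier pairs from a finite set determined by $(a,b)$.

Apply Lemma \ref{mixing} with $d=20k^{12}$. In case (a), induction applied to $S$ and $S\cap N$ bounds $i(S:O_p(S))_p$. Since $O_p(S)\le O_p(G)$ and $i(G:S)\le kf(d)$, we are done. So assume that (b) holds.

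Let $J$ be an invariant subgroup with $h=i(G:J)\le k^2$. Call $g\in G$ \emph{generic for $J$} if $\mu(X_J\cap X_N^g)=1/(hk)$. By Lemma \ref{meet}, this measure is always $0$ or the reciprocal of an integer. So if $g$ is not generic, the measure differs from $1/(hk)$ by at least
\[ \frac1{hk(hk+1)}\ge\frac1{2k^6}. \]
By (b), the proportion of elements of $G$ that are not generic for $J$ is at most $4k^{12}/d=1/5$.

Write $N=D\times T$, where $D$ is the Sylow $p$-subgroup. Let $g$ be any element generic for $N$. By Lemma \ref{meet} we have $g\in NcN$, where $c\in C$ and
\[ K=N\cap N^c\quad\text{satisfies}\quad i(G:K)=k^2. \]

Suppose that $a=1$. Then $i(N:K)=k$ is prime to $p$, so $[D,A]\le D\cap K\le D^c$. Hence $[D,A]=[D,A,A]\le[D,A]^c$. Thus $c$ normalizes $[D,A]$. So does $N$, and therefore so does $g$. This holds for at least $4/5$ of the elements $g\in G$, so $[D,A]$ is normal in $G$. Since $i([D,A])=i(N)_p=i(G)_p$, we conclude that $i(G:O_p(G))_p=1$.

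Suppose that $a>1$. Put $T_0=T\cap T^c$ and $H=T_0C_G(T_0)$. Then $H$ contains $D$, $D^c$ and $K=(D\cap D^c)\times T_0$. We claim that
\begin{equation}\label{gain}
i(G:H)_p<a.
\end{equation}
The four subgroups $K$, $N$, $N^c$ and $H$ contain $K$, so each has $A$-index at most $k^2$ in $G$. Some element of $G$ is therefore generic for all four. Lemma \ref{meet} gives a single $e\in C$ such that each of them, say $J$, satisfies $i(G:J\cap N^e)=k\,i(G:J)$. Equivalently, $i(N^e:N^e\cap J)=i(G:J)$. Setting $E=D^e$ and taking $p$-parts, we get
\begin{gather*}
i(E:E\cap N)=i(E:E\cap N^c)=a,\\
i(E:E\cap K)=a^2,\qquad i(E:E\cap H)=i(G:H)_p.
\end{gather*}
Both $E\cap N=E\cap D$ and $E\cap N^c=E\cap D^c$ lie in $E\cap H$. If \eqref{gain} fails, both have $A$-index $1$ in $E\cap H$, so both contain $[E\cap H,A]$. Their intersection $E\cap K$ then also has $A$-index $1$ in $E\cap H$. This gives $a^2=a$, a contradiction, and \eqref{gain} is proved.

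Let $R$ be an invariant Sylow $p$-subgroup of $H$. As $H/C_G(T_0)$ is a $p'$-group, $R$ centralizes $T_0$. Thus $N_1=R\times T_0$ is an invariant nilpotent subgroup, and
\[ i(G:N_1)_p=i(G:H)_p<a,\qquad i(G:N_1)_{p'}=i(G:K)_{p'}=b^2. \]
The result follows by induction, applied to $G$ and $N_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nilp}]
The hypothesis says that $i(G:N)\le k$. For each prime $p\le2k$, Proposition \ref{key} bounds $i(G:F(G))_p=i(G:O_p(G))_p$ in terms of $k$.

Let $p>2k$, let $D$ be the Sylow $p$-subgroup of $N$, and let $P\ge D$ be an invariant Sylow $p$-subgroup of $G$. Then $i(P:D)=i(G:N)_p=1$, so $[P,A]=[D,A]$. This subgroup is normalized by $N$, and Lemma \ref{large} shows that $p$ does not divide $i(G:F(G))$.

Thus $i(G/F(G))$ is $k$-bounded. By Lemma \ref{index}(5), so is the order of $[G/F(G),A]\cong[G,A]/F([G,A])$.
\end{proof}

\section{The general case}

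It remains to find a nilpotent subgroup to which Theorem \ref{nilp} applies. We work under the assumption of Theorem \ref{main}.

\begin{hypothesis}\label{hyp}
For any two distinct prime divisors $p,q$ of $|G|$, some invariant Sylow $p$-subgroup $P$ and some invariant Sylow $q$-subgroup $Q$ satisfy $\pr([P,A],[Q,A])\ge\ep$.
\end{hypothesis}

By Lemma \ref{coprime}(iii), the subgroup $P$ may be prescribed in advance. The hypothesis passes to quotients by invariant normal subgroups, because the commuting probability of two subgroups cannot decrease under a homomorphism. Let $m$ be the integer given by Theorem \ref{commute}, and let $\pi$ be the set of prime divisors of $i(G)$.

\begin{lemma}\label{local}
Assume Hypothesis \ref{hyp}. Let $p\in\pi$ and let $P$ be an invariant Sylow $p$-subgroup of $G$. Then $[P,A]$ has an invariant subgroup $D$, of index $n\le m^{|\pi|}$, such that $i(G:N_G(D))\le n\cdot m!$. If $p>m$, then $D=[P,A]$.
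\end{lemma}

\begin{proof}
For each $q\in\pi\setminus\{p\}$, Theorem \ref{commute} gives commuting invariant subgroups $P_q\le[P,A]$ and $Q_q\le[Q,A]$, each of index at most $m$, where $Q$ is a suitable invariant Sylow $q$-subgroup. Let $D$ be the intersection of $[P,A]$ and all the $P_q$. Then $n\le m^{|\pi|}$, and $n=1$ if $p>m$.

The subgroup $H=N_G(D)$ contains $D$ and every $Q_q$. Since $i([P,A])=i(G)_p$ and $i([Q,A])=i(G)_q$, it follows that $i(G:H)_p\le n$ and $i(G:H)_q\le m$. The numbers $i(G:H)_q$ are pairwise coprime, so their product divides $m!$.
\end{proof}

\begin{lemma}\label{build}
Assume Hypothesis \ref{hyp}, and suppose that $|\pi|\le t$. Then $G$ has an invariant nilpotent subgroup of $(\ep,t)$-bounded $A$-index.
\end{lemma}

\begin{proof}
For each $p\in\pi$, Lemma \ref{local} gives an invariant $p$-subgroup $D_p$, with normalizer $H_p$, such that
\[ i(G)_p/i(D_p)\le m^t\quad\text{and}\quad i(G:H_p)\le m^t\,m!. \]
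These inequalities are preserved when $D_p$ is conjugated by an element of $C$. By repeated use of \eqref{intersect}, we may therefore assume that $K=\bigcap_{p\in\pi}H_p$ has $A$-index $\ell\le(m^t\,m!)^t$ in $G$.

Now $D_p\cap K$ is a normal $p$-subgroup of $K$, so it lies in $F(K)$. By Lemma \ref{index}(4), $i(D_p:D_p\cap K)\le i(H_p:K)\le\ell$. Hence $i(G:F(K))_p\le m^t\ell$ for each $p\in\pi$, and $i(G:F(K))\le(m^t\ell)^t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $t=2\cdot m!$ and $\bar G=G/F(G)$. Let $p\in\pi$ with $p>t$, and let $P$ be an invariant Sylow $p$-subgroup of $G$. By Lemma \ref{local}, the normalizer of $[P,A]$ has $A$-index at most $m!$ in $G$. By Lemma \ref{large}, $p$ does not divide $i(\bar G)$. So $i(\bar G)$ has at most $t$ prime divisors.

The group $\bar G$ satisfies Hypothesis \ref{hyp}. By Lemma \ref{build} it has an invariant nilpotent subgroup of $\ep$-bounded $A$-index. Theorem \ref{nilp} now shows that $F([\bar G,A])$ has $\ep$-bounded index in $[\bar G,A]$. Since $[\bar G,A]\cong[G,A]/F([G,A])$, this index is $|[G,A]:F_2([G,A])|$.
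\end{proof}

\end{document}
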